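\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\title{Quadratic phases and the failure of the idempotent theorem in $\mathbb{F}_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\K{\mathbb{K}}
\def\e{\epsilon}
\def\d{\delta}
\def\a{\alpha}
\def\cL{\mathcal{L}}

\begin{document}

\begin{abstract}
In the decomposition theorems of Gowers and Wolf, a function on $\F_p^n$ counts as structured if it is a linear combination of polynomial phases whose coefficients have bounded $\ell_1$ norm. For linear phases, the sets with this property are classified by Cohen's idempotent theorem, in the quantitative form due to Green and Sanders: they are built out of boundedly many affine subspaces. We show that the corresponding statement is false in every higher degree, even if subspaces are replaced by varieties of any bounded degree and arbitrary codimension. For every $\e>0$ there is a subset of $\F_p^N$ that is a combination of quadratic phases of total weight at most $1+\e$, such that no non-zero polynomial of degree at most $c\e\sqrt N$ vanishes on the set or on its complement. There is another for which any description by varieties has total degree $N^{1-o(1)}$. In the second result neither the constant $1$ nor the exponent $1$ can be improved.
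\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GW}, Gowers and Wolf determined which uniformity norm controls a given system of linear forms on $\F_p^n$, provided that $p$ is large enough. Their argument splits a bounded function into a uniform part, a small part and a structured part, where the structured part has the form $\sum_i\lambda_i\omega^{\pi_i}$. Here $\omega=\exp(2\pi i/p)$, the $\pi_i$ are polynomials of bounded degree, and what is controlled is not the number of terms but the sum $\sum_i|\lambda_i|$. Let us give this quantity a name. For $d\geq1$ and $f:\F_p^N\to\C$ we set
\[\|f\|_{A^d}=\min\Bigl\{\sum_i|\lambda_i|:\ f=\sum_i\lambda_i\omega^{\pi_i},\ \deg\pi_i\leq d\Bigr\}.\]
When $d=1$ this is the Fourier algebra norm $\|\hat f\|_1$.

The other ingredients of \cite{GW} are by now well understood. The off-diagonal problem raised there was solved by Hatami and Lovett \cite{HL}, and Manners \cite{Man} proved the main theorem with polynomial bounds. Chen and Ye \cite{CY} have shown that the analytic rank introduced in \cite{GW} is equivalent to the partition rank, and Mili\'cevi\'c \cite{Mil} has obtained quasipolynomial bounds in the inverse theorem in high characteristic. Our subject is the structured functions themselves. Which \emph{sets} are structured in the sense of Gowers and Wolf?

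In degree $1$ the answer is the idempotent theorem of Cohen \cite{Coh}. The version that has content for finite groups was proved by Green and Sanders.

\begin{theorem}\cite{GS1,GS2}\label{cohen}
For every $M$ there is a constant $K$ such that if $A\subset\F_p^N$ and $\|1_A\|_{A^1}\leq M$, then $1_A$ is a sum of at most $K$ functions of the form $\pm1_V$, where each $V$ is an affine subspace.
\end{theorem}

Two related facts are worth recalling. Saeki \cite{Sae} showed that a non-empty set of norm less than $(1+\sqrt2)/2$ is a single affine subspace. And a set of norm at most $M$ contains or avoids an affine subspace whose codimension is bounded in terms of $M$; see \cite{STV,TWXZ} for polynomial bounds.

It is easy to guess what should happen in higher degree. By a \emph{variety of degree at most $d$} we shall mean the set of common zeros of a collection of polynomials of degree at most $d$. We put no limit on the size of the collection, just as Theorem \ref{cohen} puts no limit on the codimensions. Such varieties have $A^d$ norm at most $1$, so bounded Boolean combinations of them have bounded norm, and one would expect there to be no other examples. A more cautious guess would allow the degrees of the varieties to depend on $M$ as well. To cover both possibilities, let us define the \emph{algebraic complexity} $\kappa(A)$ to be the least value of $d_1+\dots+d_K$ such that $A$ belongs to the Boolean algebra generated by some varieties $V_1,\dots,V_K$ of degrees at most $d_1,\dots,d_K$. Theorem \ref{cohen} bounds $\kappa(A)$ in terms of $\|1_A\|_{A^1}$.

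Our first result shows that for quadratic phases there is no analogue of Theorem \ref{cohen} or of either of the two related facts. Throughout the paper, polynomials are regarded as functions, so they have degree less than $p$ in each variable.

\begin{theorem}\label{first}
There is an absolute constant $c>0$ with the following property. For every prime $p$, every $0<\e\leq1$ and every $N\geq1$ there is a set $A\subset\F_p^N$ with $\|1_A\|_{A^2}\leq1+\e$ such that no non-zero polynomial of degree at most $c\e\sqrt N$ vanishes on $A$ or on the complement of $A$.
\end{theorem}

In particular, $1_A$ is not constant on any non-empty variety defined by polynomials whose degrees add up to at most $c\e\sqrt N/(p-1)$. Since $\|f\|_{A^d}\leq\|f\|_{A^2}$ for $d\geq2$, the same set works in every higher degree.

Theorem \ref{first} implies that $\kappa(A)$ can be of order $\sqrt N$. On the other hand, every subset of $\F_p^N$ is the zero set of one polynomial, and so has algebraic complexity at most $(p-1)N$. Our main result, which needs a quite different construction, is that this trivial bound is close to the truth.

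\begin{theorem}\label{main}
For every prime $p$ and every $\e>0$ there is a constant $C_0$ such that for all sufficiently large $N$ there is a set $A\subset\F_p^N$ with
\[\|1_A\|_{A^2}\leq1+\e\qquad\text{and}\qquad\kappa(A)\geq N\exp(-C_0\sqrt{\log N}).\]
\end{theorem}

One cannot take $\e=0$, since a set of norm $1$ is a variety (Lemma \ref{normone}). The theorem also tells us how much is left of the idempotent theorem if a small error is allowed. Let $K_{d,M}(\d)$ be the least $K$ such that, for every $N$, each set $A\subset\F_p^N$ with $\|1_A\|_{A^d}\leq M$ agrees outside a set of density $\d$ with a set of algebraic complexity at most $K$. By Theorem \ref{cohen}, $K_{1,M}(\d)$ stays bounded as $\d\to0$.

\begin{corollary}\label{approx}
Let $p$, $d\geq2$ and $M>1$ be fixed. Then $K_{d,M}(\d)=(\log(1/\d))^{1+o(1)}$ as $\d\to0$.
\end{corollary}

The upper bound here comes from random sampling, so the corollary says that in higher degree nothing does substantially better than sampling. In the last section we go further and show that every subset of $\F_p^n$, however unstructured, has a lift of norm at most $1+\e$ that is no easier to describe by polynomials.

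Let us indicate where the constructions come from. The set in Theorem \ref{first} is a union of quadratic varieties in which every point is covered the same number of times. We arrange this by making each point carry many copies of a certificate that lists the varieties it does not belong to. This is in the spirit of the pointer and cheat-sheet constructions of query complexity \cite{GPW,ABK}.

For Theorem \ref{main} we start with two layers of the cube $\{0,1\}^n$ that are easily told apart by an average of characters but, by a lemma of Heged\H{u}s \cite{Heg}, not by polynomials of low degree. If their union were a quadratic variety then we would be done. It is not, so we add variables that certify membership of the union, and the difficulty is to stop these variables from giving away which layer we are in. What is needed is an algebraic version of a zero-knowledge proof (compare \cite{IKOS}). We build one from two known devices: flows on expanders, which were used to prove degree lower bounds in \cite{BGIP}, and recursive multiplicative secret sharing \cite{Sha,BGW,HM}. Both are run modulo primes other than $p$, which allows us to analyse polynomials over $\F_p$ by means of characters.

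We should say plainly what this paper does not do. It settles a structural question, and settles it negatively. It falls short of the central quantitative problems of the subject: in particular, it says nothing about exponential bounds for sets without four-term progressions, and it does not determine how \emph{many} phases a decomposition needs. We return to the second of these at the end.

\section{Basic properties of the norms $A^d$}

A product of two phases of degree at most $d$ is another one, so $\|fg\|_{A^d}\leq\|f\|_{A^d}\|g\|_{A^d}$. It is also clear that $\|f\|_\infty\leq\|f\|_{A^d}$. The three lemmas of this section are simple, but we give the proofs for completeness.

\begin{lemma}\label{normone}
A non-empty set $A$ has $\|1_A\|_{A^d}=1$ if and only if it is a variety of degree at most $d$.
\end{lemma}

\begin{proof}
If $A$ is such a variety and $W$ is the linear span of its defining polynomials, then $1_A=\E_{\pi\in W}\omega^\pi$. Conversely, suppose that $1_A=\sum_i\lambda_i\omega^{\pi_i}$ with non-zero coefficients and $\sum_i|\lambda_i|=1$, and fix $x_0\in A$. The sum equals $1$ at $x$ precisely when $\lambda_i\omega^{\pi_i(x)}=|\lambda_i|$ for every $i$. Hence $A$ is defined by the equations $\pi_i(x)=\pi_i(x_0)$.
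\end{proof}

The next lemma is our only way of bounding algebraic complexity from below.

\begin{lemma}\label{separate}
Let $A,X\subset\F_p^N$, with $X$ non-empty. Then there is a polynomial $P$ of degree at most $\kappa(A)$ such that the set $\{x\in X:P(x)\ne0\}$ is non-empty and is either contained in $A$ or disjoint from $A$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_K$ and $d_1,\dots,d_K$ be as in the definition of $\kappa(A)$. Whether $x$ belongs to $A$ depends only on the set $J(x)=\{j:x\notin V_j\}$. Choose $x_0\in X$ with $J(x_0)$ as large as possible. For each $j\in J(x_0)$ pick a polynomial $P_j$ of degree at most $d_j$ that vanishes on $V_j$ but not at $x_0$, and let $P$ be the product of the $P_j$. Then $P(x_0)\neq0$. If $x\in X$ and $P(x)\ne0$, then $J(x)\supset J(x_0)$, and therefore $J(x)=J(x_0)$.
\end{proof}

Finally, here is the sampling bound. For linear phases the argument goes back at least to \cite{BS}.

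\begin{lemma}\label{sampling}
For $0<\d<1$ we have $K_{d,M}(\d)\leq pd\lceil8M^2\log(2/\d)\rceil$.
\end{lemma}

\begin{proof}
Let $1_A=\sum_i\lambda_i\omega^{\pi_i}$ with $0<M'=\sum_i|\lambda_i|\leq M$. If $i$ is chosen with probability $|\lambda_i|/M'$, then $M'\,\mathrm{Re}(\lambda_i\omega^{\pi_i(x)})/|\lambda_i|$ lies in $[-M,M]$ and has mean $1_A(x)$. Let $g(x)$ be the average of $K=\lceil8M^2\log(2/\d)\rceil$ independent copies of this random function. By Hoeffding's inequality, for each $x$ the probability that $|g(x)-1_A(x)|\geq1/2$ is at most $2\exp(-K/8M^2)\leq\d$. So for some outcome the set $\{x:g(x)>1/2\}$ agrees with $A$ outside a set of density $\d$. This set is a Boolean combination of the $pK$ level sets of the chosen polynomials.
\end{proof}

\section{A union of quadratic varieties with constant multiplicity}

In this section we prove Theorem \ref{first}. We begin with the variety from which the certificates will be taken.

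\begin{lemma}\label{certificates}
Let $1\leq D\leq n$. Then there are an integer $s=O(n)$, a quadratic variety $S\subset\F_p^s$ and linear maps $u:\F_p^s\to\F_p^n$ and $v:\F_p^s\to\F_p^{D+1}$ with the following property. The pairs $(u(c),v(c))$ with $c\in S$ are precisely the pairs that consist of a $01$-vector with exactly $D$ ones and a standard basis vector.
\end{lemma}

\begin{proof}
The sum of $n$ bits can be computed by a binary tree of adders, of which the $i$th level has $O(n/2^i)$ adders with $O(i)$ gates each. So there is a circuit with $O(n)$ two-input gates that tests whether the sum is $D$. Take a variable $u_i$ for each input, with the equation $u_i^2=u_i$, and a variable for each gate. A function of two bits is a polynomial of degree at most $2$, so each gate gives a quadratic equation. We also require the output to be $1$. Finally, take variables $v_0,\dots,v_D$ with $\sum_av_a=1$ and $v_av_b=0$ for $a\ne b$.
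\end{proof}

\begin{lemma}\label{cosets}
Let $B\subset\F_p^N$, and suppose that for every set $I$ of at most $D$ coordinates, $B$ contains a translate of the coordinate subspace $\F_p^I$. Then no non-zero polynomial of degree at most $D$ vanishes on $B$.
\end{lemma}

\begin{proof}
Take a monomial of maximal degree in such a polynomial, and let $I$ be the set of variables that occur in it. However we fix the remaining variables, the coefficient of this monomial is unchanged. So the polynomial does not vanish on any translate of $\F_p^I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $D=\lfloor c\e\sqrt N\rfloor$. If $D=0$ then a single point will do, so assume that $D\geq1$. Let $m=\lceil1+1/\e\rceil$ and $n=mD$, and let $S$, $u$ and $v$ be given by Lemma \ref{certificates}. A point of our space will consist of $n$ blocks $(c_j,z_j)\in\F_p^s\times\F_p^{D+1}$. This uses $O(n^2)=O(D^2/\e^2)$ coordinates, which is at most $N$ if $c$ is small enough. Any coordinates that are left over are unconstrained.

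For each $j\leq n$, let $X_j$ be the set of points such that $c_j\in S$, $z_j=0$, and for every $i\leq n$
\[v(c_j)\cdot z_i=u_i(c_j),\qquad(1-u_i(c_j))(c_i-c_j)=0,\qquad(1-u_i(c_j))z_i=0.\]
Each $X_j$ is a quadratic variety. Let $A$ be their union.

Consider a point of $X_j$, and let $F=\{i:u_i(c_j)=1\}$, which has size $D$. If $i\in F$, then $z_i\ne0$, so the point is not in $X_i$. If $i\notin F$, then $(c_i,z_i)=(c_j,0)$, so the conditions that define $X_i$ are the same as those that define $X_j$, and the point is in $X_i$. It follows that
\[1_A=\frac1{n-D}\sum_{j=1}^n1_{X_j},\]
and Lemma \ref{normone} gives us that $\|1_A\|_{A^2}\leq m/(m-1)\leq1+\e$.

Now let $I$ be a set of at most $D$ coordinates. Choose a set $F$ of exactly $D$ blocks that includes every block that meets $I$. Choose also $a\in\{0,\dots,D\}$ such that none of the coordinates $z_{1,a},\dots,z_{n,a}$ is in $I$. Let $c\in S$ be such that $u(c)=1_F$ and $v(c)$ is the $a$th basis vector. Every point with $(c_i,z_i)=(c,0)$ for $i\notin F$ and $z_{i,a}=1$ for $i\in F$ belongs to $A$. Every point with $z_{i,a}=1$ for all $i$ lies outside $A$. Neither condition involves a coordinate in $I$, so Lemma \ref{cosets} applies to both $A$ and its complement.
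\end{proof}

\section{Imposing conditions without revealing information}

The construction just given stores $n$ copies of a certificate of length $n$, which is why it loses a square root. In this section we develop the tool that replaces it in the proof of Theorem \ref{main}.

It will be convenient to work in a product $\Omega=\prod_{i\in I}\Omega_i$ of arbitrary finite sets, which we call alphabets. Let $\K$ be an algebraic closure of $\F_p$. We say that a function $\Omega\to\K$ has \emph{order at most $t$} if it is a sum of functions that each depend on at most $t$ coordinates. We call a subset of $\Omega$ \emph{pairwise defined} if it is the set of points that satisfy some collection of conditions, each of which involves at most two coordinates. The following lemma translates these notions back to $\F_p^N$.

\begin{lemma}\label{onehot}
Let $N=\sum_i|\Omega_i|$. There is an injection $\iota:\Omega\to\F_p^N$ such that
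\begin{itemize}
\item the image of every pairwise defined set is a quadratic variety;
\item if $P$ has degree at most $t$, then $P\circ\iota$ has order at most $t$;
\item every $\F_p$-valued function of a single coordinate of $\Omega$ equals $L\circ\iota$ for some linear form $L$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma\in\Omega_i$ let the coordinate $z_{i,\sigma}$ of $\iota(y)$ be $1$ if $y_i=\sigma$ and $0$ otherwise. The image of $\Omega$ is defined by the equations $\sum_\sigma z_{i,\sigma}=1$ and $z_{i,\sigma}z_{i,\tau}=0$ for $\sigma\ne\tau$. To forbid $y_i=\sigma$ and $y_j=\tau$ from holding together (where $i$ may equal $j$) we add the equation $z_{i,\sigma}z_{j,\tau}=0$. The other two assertions are immediate.
\end{proof}

Next, we say what it means for extra coordinates to give nothing away. In the definition, $\Omega'$ is another product of alphabets.

\begin{definition}
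Let $Y\subset\Omega$ and $Y'\subset\Omega\times\Omega'$, and suppose that the projection of $Y'$ to $\Omega$ is $Y$. We say that $Y'$ is a \emph{$(C,D)$-cover} of $Y$ if the following holds for every $t\leq D$. For each function $P$ of order at most $t$ on $\Omega\times\Omega'$ there are functions $Q_\a$ of order at most $Ct$ on $\Omega$ such that, for every $y\in Y$, the function $P$ vanishes on the fibre of $Y'$ above $y$ if and only if $Q_\a(y)=0$ for every $\a$.
\end{definition}

Covers can be composed. If $Y''$ is a $(C_2,D)$-cover of $Y'$ and $Y'$ is a $(C_1,C_2D)$-cover of $Y$, then $Y''$ is a $(C_1C_2,D)$-cover of $Y$, as one sees by applying the second hypothesis to each of the functions $Q_\a$ provided by the first.

Our covers will have fibres that are unions of cosets in an Abelian group $\Gamma$ of order prime to $p$. We shall use two standard facts about such a group: every function $\Gamma\to\K$ is a linear combination of characters $\Gamma\to\K^*$, and characters with distinct restrictions to a subgroup are linearly independent on every coset of that subgroup. If $\Gamma=\prod_e\F_{\ell(e)}$, with each $\ell(e)$ a prime other than $p$, then its characters are the functions $\chi_a(\phi)=\prod_e\zeta_{\ell(e)}^{a_e\phi_e}$ with $a\in\Gamma$, where $\zeta_\ell\in\K$ is a fixed primitive $\ell$th root of unity. A function that depends only on the coordinates in a set $E$ is a combination of characters $\chi_a$ with $a$ supported in $E$.

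We shall also use the existence of expanders (see \cite{HLW}). To be precise, there is an absolute constant $\Delta$ such that on every non-empty finite set $V$ there is a graph of maximum degree at most $\Delta$ in which at least $|U|$ edges leave each set $U$ of size at most $|V|/2$. For the rest of the paper we set $C=4\Delta+1$.

A \emph{separable congruence} on $\Omega$ is a condition of the form $\sum_{i\in J}c_i(y_i)=0$, where $J\subset I$ is non-empty and the $c_i$ are functions from $\Omega_i$ to $\F_\ell$ for some prime $\ell\ne p$. We call $|J|$ its \emph{length} and $\ell$ its \emph{modulus}.

\begin{lemma}\label{flows}
Let $Y\subset\Omega$ be defined by separable congruences of total length $T$, with moduli at most $\Lambda$. Then there is a pairwise defined set $Y'$ that is a $(C,D)$-cover of $Y$ for every $D$. It has $T$ new coordinates, each with an alphabet of size at most $\Lambda^\Delta$.
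\end{lemma}

\begin{proof}
For each congruence, take an expander with one vertex for each term of the sum, and orient its edges arbitrarily. Let $G$ be the disjoint union of these graphs. Each vertex $v$ then has a function $c_v(y)$ attached to it, which depends on one coordinate of $y$. By a \emph{flow} we mean a function $\phi$ that assigns to each edge an element of $\F_\ell$, where $\ell$ is the modulus of the corresponding congruence. Its divergence $\partial\phi(v)$ is the total flow out of $v$ minus the total flow into $v$. If $g$ is a function on the vertices, with values in the appropriate fields, we write $\nabla g$ for the function whose value on the edge from $v$ to $w$ is $g(v)-g(w)$. On each component, $\nabla$ is the transpose of $\partial$.

Consider the set of pairs $(y,\phi)$ such that $\partial\phi(v)=c_v(y)$ for every $v$. Expanders are connected, so a suitable $\phi$ exists if and only if $y\in Y$, and in that case the possible flows form a coset of $Z=\ker\partial$. To obtain $Y'$, we record $\phi$ by having one coordinate for each vertex $v$, which lists the values of $\phi$ on the edges at $v$. The requirements are that adjacent vertices agree about the edge between them and that $\partial\phi(v)=c_v(y)$, so $Y'$ is pairwise defined.

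Let $P$ have order at most $t$. Then on $Y'$ we can write $P=\sum_aP_a(y)\chi_a(\phi)$, where each $P_a$ has order at most $t$ and each $a$ is supported on at most $\Delta t$ edges. Suppose that two of these characters, $\chi_a$ and $\chi_{a'}$, agree on $Z$. Then on each component $a-a'$ is orthogonal to the kernel of $\partial$, so $a-a'=\nabla g$ for some $g$.

We claim that $g$ can be chosen to be supported on at most $4\Delta t$ vertices. Take a component $V$, and suppose that $\nabla g$ is non-zero on $b$ of its edges. If $g$ takes some value on more than half of $V$, then we may subtract that value. The support $U$ then has size at most $|V|/2$, and $\nabla g$ is non-zero on every edge that leaves $U$, so $|U|\leq b$. If not, then we can apply the expansion property to all the level sets of $g$ and add, which shows that $|V|\leq2b$. Since the numbers $b$ add up to at most $2\Delta t$, the claim follows.

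On $Y'$ we therefore have
\[\chi_a(\phi)=\chi_{a'}(\phi)\prod_v\zeta_{\ell(v)}^{g(v)c_v(y)},\]
where $\ell(v)$ is the modulus at $v$, and the product depends on at most $4\Delta t$ coordinates of $y$. So we may collect terms and write $P=\sum_\a Q_\a(y)\chi_{a_\a}(\phi)$ on $Y'$, where the $Q_\a$ have order at most $Ct$ and the characters have distinct restrictions to $Z$. These characters are linearly independent on each fibre, which proves the lemma.
\end{proof}

Lemma \ref{flows} lets us check linear equations. In order to check quadratic equations in quantities that must stay hidden, we spread each such quantity over many coordinates, using a recursive form of Shamir's scheme.

\begin{lemma}\label{sharing}
Let $R\geq1$ and $k\geq0$ be integers, let $b=2R+1$, let $U=\{1,\dots,b\}^k$ and let $\ell>b$ be a prime. Then there are a subspace $H\subset\F_\ell^U$ and a linear form $\rho(s)=\sum_u\lambda_us_u$ with the following properties.
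\begin{enumerate}
\item The constant vector $\mathbf1$ lies in $H$, $\rho(\mathbf1)=1$, and $\rho(s)\rho(s')=\sum_u\lambda_us_us'_u$ for all $s,s'\in H$.
\item If $E\subset U$ and $|E|<(R+1)^k$, then some $s\in H$ vanishes on $E$ and has $\rho(s)=1$.
\item $H$ is defined by linear equations of total length at most $kRb^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. When $k=0$ we take $H=\F_\ell$ and let $\rho$ be the identity. Now suppose that $H'$ and $\rho'$ work for $k-1$. By Lagrange interpolation there are $\mu_1,\dots,\mu_b\in\F_\ell$ such that $h(0)=\sum_j\mu_jh(j)$ for every polynomial $h$ in one variable of degree at most $2R$. Let $H$ consist of all $s=(s^1,\dots,s^b)\in(H')^b$ for which there is a polynomial $h$ of degree at most $R$ with $\rho'(s^j)=h(j)$ for every $j$. Let $\rho(s)=\sum_j\mu_j\rho'(s^j)$, which equals $h(0)$ on $H$.

The product of two such polynomials has degree at most $2R$, so (1) follows from the inductive hypothesis. For (2), note that at most $R$ of the $b$ blocks contain $(R+1)^{k-1}$ or more elements of $E$. Choose $h$ to vanish at the indices of these blocks and to have $h(0)=1$. In these blocks take $s^j=0$, and in the others use the inductive hypothesis to find $s^j$ that vanishes on $E$ and has $\rho'(s^j)=h(j)$. For (3), we need the equations for $b$ copies of $H'$ together with $R$ new equations of length at most $b^k$.
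\end{proof}

We can now prove the result that we shall actually use.

\begin{proposition}\label{cover}
Let $R$, $k$ and $D$ be positive integers with $2CD<(R+1)^k$, and let $b=2R+1$. Let $\cL$ be a set of primes other than $p$, all lying in $(b,\Lambda]$. For each $\ell\in\cL$, suppose that we have a system of $T_0$ equations over $\F_\ell$ in an unknown $e\in\F_\ell^r$, each of the form
\[Q(e)+\sum_{i\in I}c_i(y_i)=0\]
with $Q$ a polynomial of degree at most $2$. Let $Y$ be the set of $y\in\Omega$ for which every one of these systems has a solution. Then $Y$ has a pairwise defined $(C,D)$-cover for which the sizes of the new alphabets add up to at most
\[|\cL|\,b^k\Lambda^r+|\cL|\bigl(rkRb^k+T_0(|I|+b^k)\bigr)\Lambda^\Delta.\]
\end{proposition}

\begin{proof}
For each $\ell\in\cL$ let $H_\ell$ and $\rho$ be given by Lemma \ref{sharing}, and let $H=\prod_\ell H_\ell^r$. We regard an element $s$ of $H$ as having one coordinate $s_{\ell,u}\in\F_\ell^r$ for each pair $(\ell,u)$, and we write $\rho(s_\ell)\in\F_\ell^r$ for the result of applying $\rho$ to each of the $r$ components of $s_\ell$. Let $H_0$ be the subgroup on which every $\rho(s_\ell)$ is zero. Let $Y_1$ be the set of $(y,s)\in\Omega\times H$ such that $\rho(s_\ell)$ solves the $\ell$th system for every $\ell$. Then $Y_1$ projects onto $Y$, and its fibres are unions of cosets of $H_0$.

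We show first that $Y_1$ is a $(1,CD)$-cover of $Y$. A function of order at most $t\leq CD$ can be written as $\sum_aP_a(y)\chi_a(s)$, where each $P_a$ has order at most $t$ and each $\chi_a$ depends on at most $t$ of the coordinates $s_{\ell,u}$. Suppose that $\chi_a$ and $\chi_{a'}$ agree on $H_0$. Between them they depend on fewer than $(R+1)^k$ coordinates. By part (2) of Lemma \ref{sharing}, every element of $H$ is the sum of an element of $H_0$ and an element that vanishes on all these coordinates. Therefore $\chi_a$ and $\chi_{a'}$ agree on the whole of $H$. After collecting terms we may thus assume that the characters have distinct restrictions to $H_0$, and then the function vanishes on the fibre above $y$ if and only if all its coefficients vanish at $y$.

Next, part (1) of Lemma \ref{sharing} implies that $Q(\rho(s_\ell))=\sum_u\lambda_uQ(s_{\ell,u})$ whenever $s\in H$ and $Q$ has degree at most $2$. Together with part (3), this shows that $Y_1$ is defined by separable congruences of total length at most $|\cL|(rkRb^k+T_0(|I|+b^k))$. It remains to apply Lemma \ref{flows} to $Y_1$ and compose the two covers.
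\end{proof}

\section{Proof of the main theorem}

For $w\in\{0,1\}^n$ let us write $|w|$ for the number of ones in $w$, and let $S_a=\{w:|w|=a\}$. The following lemma is essentially due to Heged\H{u}s \cite{Heg}.

\begin{lemma}\label{slices}
Let $q$ be a power of $p$, let $m\geq3$ and let $n=mq$. Then a function $P:\{0,1\}^n\to\K$ of order less than $q$ vanishes on $S_q$ if and only if it vanishes on $S_{n-q}$.
\end{lemma}

\begin{proof}
Interchanging $0$ and $1$ preserves the order, so it is enough to show that if $q\leq a\leq n-q$ and $P$ vanishes on $S_a$, then $P$ vanishes on $S_{a+q}$. We identify points of the cube with sets. Given a set $B$ of size $a+q$, partition it into sets $B_0$ and $B_1$ with $|B_1|=2q-1$. We claim that
\[P(B)=\sum_{E\subset B_1,\ |E|=q-1}P(B_0\cup E),\]
which is enough, since each $B_0\cup E$ has size $a$. By linearity we may take $P$ to be $\prod_{i\in J}w_i$ with $|J|<q$. If $J\not\subset B$ then both sides are zero. Otherwise the left-hand side is $1$ and the right-hand side is $\binom{q+j}{q}$, where $j=q-1-|J\cap B_1|$. As $0\leq j<q$, the identity $(1+x)^{q+j}=(1+x^q)(1+x)^j$ in characteristic $p$ shows that this is also $1$.
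\end{proof}

By contrast, a combination of characters has no difficulty in distinguishing the two layers. Since $\E_{i\leq n}\E_{t\in\F_p}\omega^{tw_i}=1-|w|/n$, the function
\begin{equation}\label{test}
g(w)=\frac{m\,\E_{i\leq n}\E_{t\in\F_p}\omega^{tw_i}-1}{m-2}
\end{equation}
is equal to $1$ on $S_q$ and to $0$ on $S_{n-q}$. The absolute values of its coefficients add up to at most $(m+1)/(m-2)$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m\geq3$ such that $(m+1)/(m-2)\leq1+\e$. Implied constants below may depend on $p$ and $m$. Let $q$ be a large power of $p$, and set
\[n=mq,\qquad k=\lceil\sqrt{\log_2q}\rceil,\qquad R=2^k,\qquad b=2R+1,\qquad D=\lfloor(q-1)/2C\rfloor.\]
Then $2CD<q\leq(R+1)^k$, and $b^k\leq2^{k(k+2)}\leq q2^{O(k)}$. Let $\cL$ consist of the first $2k+1$ primes greater than $b$. By Bertrand's postulate they are all at most $\Lambda=2^{2k+1}b$. Since $q$ is large, none of them is $p$, and their product exceeds $2^{k(2k+1)}\geq2^kq^2>n^2$.

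We apply Proposition \ref{cover} with $\Omega=\{0,1\}^n$, with $r=1$, and with the two equations
\[e-\sum_iw_i=0,\qquad(e-q)(e-n+q)=0\]
for each $\ell\in\cL$. These are all soluble if and only if every prime in $\cL$ divides the integer $(|w|-q)(|w|-n+q)$. That integer has absolute value at most $n^2$, so this happens only when it is zero. Thus $Y=S_q\cup S_{n-q}$, and we obtain a pairwise defined $(C,D)$-cover $Y'$ of $Y$. The sizes of all its alphabets add up to some $N_0\leq q2^{O(k)}$.

Let $X\subset\F_p^{N_0}$ be the image of $Y'$ under the map of Lemma \ref{onehot}. Then $X$ is a quadratic variety, and each $w_i$ is given on $X$ by a linear form. Let $A$ be the part of $X$ that lies above $S_q$. If we substitute these linear forms into \eqref{test}, then $1_A=g\,1_X$ on the whole of $\F_p^{N_0}$. Therefore
\[\|1_A\|_{A^2}\leq\|g\|_{A^1}\|1_X\|_{A^2}\leq1+\e.\]

Suppose that $\kappa(A)\leq D$. By Lemma \ref{separate}, there is a polynomial of degree at most $D$ that vanishes on one of $A$ and $X\setminus A$ but not on the other. It gives a function of order at most $D$ on the product that contains $Y'$. By the definition of a cover, there are functions $Q_\a$ on $\{0,1\}^n$ of order at most $CD<q$ that all vanish on one of $S_q$ and $S_{n-q}$ but do not all vanish on the other. This contradicts Lemma \ref{slices}, so $\kappa(A)>D$.

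Finally, $N_0\leq q\exp(C_1\sqrt{\log q})$ for some constant $C_1$. Given a large $N$, let $q$ be the largest power of $p$ that is at most $N\exp(-C_1\sqrt{\log N})$. Then $N_0\leq N$, and we add $N-N_0$ coordinates, which we require to be zero on $X$. This changes nothing in the argument above, and $D\geq N\exp(-C_0\sqrt{\log N})$ for a suitable $C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{approx}]
The upper bound is Lemma \ref{sampling}. For the lower bound, let $N$ be the largest integer such that $p^{-N}>\d$, and apply Theorem \ref{main} with $\e=M-1$. The only set that agrees with $A$ outside a set of density at most $\d$ is $A$ itself, so $K_{d,M}(\d)\geq N^{1-o(1)}$.
\end{proof}

\section{Lifting an arbitrary set}

One might still hope that sets of small norm, though not built out of varieties, are restricted in some other way that polynomials can detect. The next result suggests otherwise. Any set at all can be given a norm close to $1$ by adding coordinates, and the new coordinates are of no help in describing it by equations.

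\begin{theorem}\label{universal}
Let $\e>0$ and let $B$ be any subset of $\F_p^n$. Then there are an integer $N$, a quadratic variety $X\subset\F_p^N$ and a linear map $\theta:\F_p^N\to\F_p^n$ with $\theta(X)=\F_p^n$ that have the following properties.
\begin{itemize}
\item The set $A=X\cap\theta^{-1}(B)$ satisfies $\|1_A\|_{A^2}\leq1+\e$.
\item For every polynomial $P$ on $\F_p^N$ of degree at most $t$, the set of $x\in\F_p^n$ such that $P$ vanishes on $X\cap\theta^{-1}(x)$ is a variety of degree at most $C(p-1)t$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $m$ as in the proof of Theorem \ref{main}, and let $q>Cn$ be a power of $p$. Let $Y$ be the set of all $(x,w)\in\F_p^n\times\{0,1\}^{mq}$ such that $|w|=q$ if $x\in B$ and $|w|=(m-1)q$ if $x\notin B$. If $P$ has order at most $t<q$, then by Lemma \ref{slices} it vanishes on the fibre above $x$ if and only if $P(x,w)=0$ for every $w\in S_q$. Each function $P(\cdot,w)$ has order at most $t$, so $Y$ is a $(1,Cn)$-cover of $\F_p^n$.

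Now let $k=1$ and $R=2Cn$, and take one prime $\ell>2R+1$ other than $p$. For $z\in\F_p^n\times\{0,1\}^{mq}$, consider the following equations in an unknown $e\in\F_\ell^Y$:
\[\sum_ye_y=1,\qquad e_ye_{y'}=0\quad(y\ne y'),\qquad\sum_{y:\,y_i=\sigma}e_y=1_{\{z_i=\sigma\}}\quad\text{for all $i$ and $\sigma$}.\]
The first two conditions say that $e$ is the basis vector corresponding to some $y\in Y$, and the third says that $z=y$. So the system is soluble if and only if $z\in Y$, and Proposition \ref{cover} gives a pairwise defined $(C,n)$-cover of $Y$. By composition, this is also a $(C,n)$-cover of $\F_p^n$. Let $X$ be its image under the map of Lemma \ref{onehot}, and let $\theta$ be a linear map that recovers $x$.

As before, $1_A=g\,1_X$, which gives the first property. For the second, suppose first that $t\leq n$. Then the set in question is the set of common zeros of some functions $\F_p^n\to\K$ of order at most $Ct$. These are polynomials of degree at most $C(p-1)t$ with coefficients in $\K$, and we can replace them by their components with respect to a basis of $\K$ over $\F_p$. If $t>n$ there is nothing to prove, since every subset of $\F_p^n$ is a variety of degree at most $(p-1)n$.
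\end{proof}

We finish with two questions. The sets of Theorem \ref{main} are contained in proper quadratic varieties, so that theorem does not supersede Theorem \ref{first}, and we do not know the correct exponent there.

\begin{problem}
Can $\sqrt N$ be replaced by $N^{1-o(1)}$ in Theorem \ref{first}?
\end{problem}

The decompositions in this paper have tiny $\ell_1$ norm but an enormous number of terms. If one bounds the number of terms instead, then we expect the analogy with linear phases to be restored. The simplest case is the quadratic uncertainty principle conjectured in \cite{FHH}, for which only polynomial lower bounds appear to be known \cite{SL}. Our methods do not touch it.

\begin{problem}
Is there a constant $c>0$ such that the characteristic function of a point of $\F_2^N$ is never a linear combination of fewer than $2^{cN}$ quadratic phases?
\end{problem}

\end{document}
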